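\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newtheorem{theor}{Theorem}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{\bf Every Lipschitz graph can be a blow-up graph: flexibility and rigidity
for semilinear wave equations with a derivative nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract}: Finite speed of propagation forces the blow-up graph of a
semilinear wave equation to be $1$-Lipschitz. We prove that nothing more is true in
general, even for $C^\infty$ data. Every bounded positive $1$-Lipschitz function is the
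blow-up curve of a smooth solution of $u_{tt}=u_{xx}+u_t^3$, which blows up faster than
the ODE at each point of the curve. In particular, the characteristic points may form any
compact set. For the even nonlinearity $|u_t|^p$, $p>1$, we prove the opposite: for all
classical data, the blow-up curve is $C^{1,\alpha}$ and spacelike, and the profile is an
explicit travelling wave. Finally, after adding a defocusing term, we show that in every
dimension each $1$-Lipschitz graph is locally the blow-up surface of a smooth solution.}

\section{Introduction}

\subsection{The blow-up graph and earlier work}

This paper is about the wave equation
\begin{equation}\label{odd}
u_{tt}=u_{xx}+|u_t|^{p-1}u_t,\qquad (u,u_t)|_{t=0}=(u_0,u_1),
\end{equation}
where $x\in\R$ and $p>1$, and about its even counterpart
\begin{equation}\label{even}
u_{tt}=u_{xx}+|u_t|^{p},\qquad (u,u_t)|_{t=0}=(u_0,u_1).
\end{equation}
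The data are real and belong at least to $C^2\times C^1(\R)$. We set $\beta=\frac1{p-1}$.
For a solution which does not depend on $x$, $u_t$ blows up like $(T-t)^{-\beta}$. We
call this the ODE rate.

For $P=(x_0,t_0)$, let $\CC_P=\{(x,t)\mid 0\le t<t_0-|x-x_0|\}$. The union of the cones
$\CC_P$ in which a classical solution exists is the maximal influence domain $\DD$ (see
Alinhac \cite{Al}). Unless the solution is global,
\[
\DD=\{(x,t)\mid 0\le t<T(x)\}
\]
for a positive $1$-Lipschitz function $T$, whose graph $\Gamma$ is the blow-up curve. The
same definitions apply in $\R^N$. A point $x_0$ is non characteristic if
$T(x)\ge T(x_0)-\delta_0|x-x_0|$ near $x_0$ for some $\delta_0<1$, and characteristic
otherwise. The basic question is the following:
\begin{center}
{\it Which $1$-Lipschitz functions are blow-up graphs, and how does $u$ behave near them?}
\end{center}

Most of what is known concerns the equation
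\begin{equation}\label{nlw}
u_{tt}=\Delta u+|u|^{p-1}u .
\end{equation}
Caffarelli and Friedman \cite{CF1,CF2} obtained $T\in C^1$ under sign and monotonicity
conditions. For $N=1$, Merle and Zaag treated all solutions. The non characteristic set
is open, and on it $T$ is $C^1$ and the profile is explicit \cite{MZ07,MZ08}.
Characteristic points do occur, they are corners of $\Gamma$, and there are none for the
nonlinearity $|u|^p$ \cite{MZ12a}. They are moreover isolated \cite{MZ12b}. This theory
rests on a Lyapunov functional; see the survey of Zaag \cite{Z}.

In the converse direction, Kichenassamy and Littman \cite{KL}, Killip and Vi\c{s}an
\cite{KV}, Cazenave, Martel and Zhao \cite{CMZ}, and Kadar and Li \cite{KaLi} constructed
solutions with a prescribed blow-up graph, for power or exponential nonlinearities. In
these works the graph is spacelike and has many derivatives. Some special null graphs are
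also known, namely light cones issued from one singular point: see the discussion in
\cite{KaLi}, and Alinhac's example with a derivative nonlinearity recalled in
\cite{MZ12b}.

Equations \eqref{odd} and \eqref{even} are the simplest models with no variational
structure. Sasaki \cite{S} adapted the method of \cite{CF1,CF2} and proved that $T\in C^1$
for \eqref{even} when the data are smooth and suitably large. This was extended to a
damped equation in \cite{BHKSZ}. We know of no result for general data.

Our aim is to decide whether the picture of \cite{MZ12a} survives for these two equations.
It fails completely for \eqref{odd}, and it holds for \eqref{even}.

\subsection{Existence of solutions with an arbitrary blow-up curve}

Here is our main result.

\begin{theor}[Every Lipschitz curve is a blow-up curve]\label{th1}
Let $p>2$ and $\beta<\nu<\frac p2$. Let $T:\R\to(0,\infty)$ be any bounded $1$-Lipschitz
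function. Then \eqref{odd} has a solution $u$ with the following properties.\\
(i) {\bf (Regularity of the data)} If $p$ is an odd integer, $u_0$ and $u_1$ are
$C^\infty$. In general, $(u_0,u_1)\in W^{k+1,\infty}_{\rm loc}\times W^{k,\infty}_{\rm loc}$
for every integer $k<p$.\\
(ii) {\bf (Blow-up curve)} The blow-up curve of $u$ is the graph of $T$.\\
(iii) {\bf (Blow-up faster than the ODE)} The function $u$ is bounded and extends
continuously to $\Gamma$. There is $c>0$ such that for all $x_0\in\R$ and $t\ge0$ with
$0<T(x_0)-t\le c$,
\begin{equation}\label{rate}
\sup_{|x-x_0|<T(x_0)-t}|u_x(x,t)|\ge c\,(T(x_0)-t)^{-\nu}.
\end{equation}
\end{theor}

Thus $\Gamma$ may contain null segments, have a dense set of corners, or satisfy $|T'|=1$
almost everywhere. By \eqref{rate}, the solution is singular at each point of $\Gamma$,
including those of its null parts.

\begin{coro}[Arbitrary characteristic sets]\label{cor}
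Every non empty compact set $S\subset\R$ is the set of characteristic points of a solution
of $u_{tt}=u_{xx}+u_t^3$ with $C^\infty$ data.
\end{coro}

Indeed, take $T(x)=C+\int_0^xe^{-{\rm dist}(y,S)}dy$ with $C$ large. This function is
$C^1$, and $|T'|=1$ exactly on $S$.

\medskip\noindent
{\bf Remark}: Time reversal turns \eqref{odd} into the nonlinearly damped wave equation.
We solve that equation starting from $\Gamma$, with a Weierstrass function as datum. The
roughness of the datum makes $|u_t|$, hence the damping, very large along every
characteristic. This damping erases all singularities, including those due to $\Gamma$.
So the solution becomes smooth because its datum is rough everywhere.

\subsection{Non existence of characteristic points for the even nonlinearity}

\begin{theor}[Description of all blow-up solutions of \eqref{even}]\label{th2}
Let $p>1$, and let $u$ be any non global solution of \eqref{even} with data in
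$C^2\times C^1(\R)$. Then $T\in C^1(\R)$ and $|T'|<1$, so that no point is characteristic.
Moreover, for each compact interval there is $\alpha>0$ such that, on this interval,
$T'$ is $\alpha$-H\"older and, uniformly as $t\to T(x)$,
\begin{equation}\label{profile}
(u_t,u_x)(x,t)=\left(\frac{1-T'(x)^2}{(p-1)(T(x)-t)}\right)^{\beta}
\Big[\big(1,-T'(x)\big)+O\big((T(x)-t)^\alpha\big)\Big].
\end{equation}
\end{theor}

\noindent{\bf Remark}: This is the analogue of the theorem of \cite{MZ12a} on the
nonlinearity $|u|^p$, and it removes the conditions on the data in \cite{S}. In place of a
Lyapunov functional, we use a maximum principle for the slopes of the level curves of
$u_t\pm u_x$.

\subsection{Arbitrary blow-up surfaces in higher dimensions}

Let us now add a defocusing term and work in any dimension:
\begin{equation}\label{multi}
u_{tt}=\Delta u+|u_t|^{p-1}u_t-|u|^{q-1}u,\qquad x\in\R^N,\quad q>p\ge2 .
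\end{equation}

\begin{theor}[Every Lipschitz graph is locally a blow-up surface]\label{th3}
There is $\tau_0=\tau_0(N,p,q)>0$ such that every $1$-Lipschitz function
$T:\R^N\to(0,\tau_0]$ is the blow-up graph of a $C^\infty$ solution of \eqref{multi}.
With $\gamma=\frac p{q-p}$, this solution satisfies
\[
u(x,t)\sim\gamma^\gamma\,(T(x)-t)^{-\gamma}\quad\mbox{uniformly as }T(x)-t\to0 .
\]
\end{theor}

\noindent{\bf Remark}: In particular, for the fixed polynomial equation
$u_{tt}=\Delta u+u_t^3-u^5$, finite speed of propagation is the only local constraint on
the blow-up surface of smooth data.

\medskip\noindent
{\bf Remark}: Theorems \ref{th1} and \ref{th3} use the term in $u_t$ in an essential way.
They do not settle the corresponding questions for \eqref{nlw} with $N\ge2$. We do not
know whether Theorem \ref{th1} holds for $p\le2$, and we make no claim of stability for
the solutions we construct.

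\medskip

Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{th1},
\ref{th2} and \ref{th3}, and can be read independently. Two technical lemmas are proved
in the appendices. We use without proof the standard local theory of semilinear
hyperbolic equations: existence, uniqueness in cones, and persistence of regularity as
long as the solution is bounded in $C^1$ (see \cite{Al,Ho}). Solving backwards from the
singularity is a classical strategy, followed for instance in \cite{CMZ,KaLi}.

\section{Construction of a solution with a given blow-up curve}\label{s2}

\subsection{Time reversal and choice of the scales}

Let $p>2$ and $f(v)=|v|^{p-1}v$. We study
\begin{equation}\label{damped}
u_{tt}-u_{xx}+f(u_t)=0\quad\mbox{in }\{t>g(x)\}.
\end{equation}
Until the last step, $g$ is a smooth negative function, bounded with all its derivatives,
such that $\sup|g'|<1$. At the end, $g$ will tend to $-T$. We call $d(x,t)=t-g(x)$ the
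depth of the point $(x,t)$.

With $\partial_\pm=\partial_t\pm\partial_x$, $r=\frac12(u_x+u_t)$,
$\sigma=\frac12(u_x-u_t)$ and $v=u_t=r-\sigma$, we have
\begin{equation}\label{sys}
\partial_-r=-\tfrac12f(v),\qquad \partial_+\sigma=\tfrac12f(v),\qquad
\partial_-u=2v-2r,\qquad \partial_+u=2v+2\sigma .
\end{equation}
The integral lines of $\partial_-$ and $\partial_+$ are called $r$-lines and
$\sigma$-lines. We parametrize them, and measure their length, by $t$. Along these lines,
the derivative of $d$ lies in $[0,2]$. Since $r$ and $\sigma$ relax towards each other, we
have the well-known maximum principle (see Haraux \cite{Ha}):
\begin{equation}\label{mp}
\sup_{\{d=\delta\}}\max(|r|,|\sigma|)\ \mbox{ is a nonincreasing function of }\delta .
\end{equation}

Define $\mu\in(\beta,1)$ by $2\nu=\mu(p+1)-1$. Set $\theta=\frac12(1+\mu(p-1))>1$ and, in
this section, $\alpha=\frac{1-\mu}\theta\in(0,1)$. To a depth $\delta$ we attach the scales
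\[
A=\delta^{1-\mu},\qquad h=\delta^{\theta},\qquad V=\frac A\delta,\qquad
\rho=\frac Ah=\delta^{-\nu},\qquad K=\frac\delta h .
\]
They stand for the amplitude and the wavelength of the oscillations of $u$, the sizes of
$u_t$ and $u_x$, and the number of oscillations met by a characteristic of length
$\delta$. We write $A(\delta)$, $h(\delta),\dots$ when needed. Note that
\begin{equation}\label{rel}
A=h^\alpha,\qquad V^p=\frac A{h^2},\qquad V^{p+1}=\frac{\rho^2}\delta=\frac{V\rho}h,\qquad
\rho^{p-1}h=K^p,
\end{equation}
and that $K\to\infty$ as $\delta\to0$. We only use depths $\delta\le1$ for which $K\ge4$.

Our datum is the Weierstrass function
\[
W(x)=\sum_{j\ge0}2^{-j\alpha}\cos(2^jx),
\]
and $W_n$ denotes the sum over $j\le n$.

\begin{lem}[Uniform roughness of $W$]\label{lemW}
There are $C_W,c_W>0$ such that $|W_n(x)-W_n(y)|\le C_W|x-y|^\alpha$ and
$|W-W_n|\le C_W2^{-n\alpha}$ for all $n$, and such that
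$\sup_J|W-\ell|\ge c_W|J|^\alpha$ for every interval $J$ with $|J|\le1$ and every affine
function $\ell$.
\end{lem}
\pf This is classical; see Appendix \ref{appW}.\qed

Let $u=u^{n,g}$ be the solution of \eqref{damped} with $u=W_n(x)$ and $u_t=0$ on
$\{d=0\}$. There, $r=\sigma=W_n'/2$. By \eqref{mp}, $u$ exists in all of $\{d\ge0\}$ and
\begin{equation}\label{crude}
|r|+|\sigma|\le C2^{n(1-\alpha)} .
\end{equation}
Moreover $r,\sigma\in C^k$ whenever $f\in C^k$. Unless otherwise stated, {\it constants in
this section depend neither on $n$ nor on $g$}.

\subsection{Two local estimates}

Although \eqref{damped} is hyperbolic, it obeys a Caccioppoli inequality on boxes of width
$h$ and height $\delta\gg h$.

\begin{lem}[Local energy estimate]\label{cacc}
Assume that $|u-c_0|\le BA$ on $Q=\{|x-x_0|\le2h,\ \frac\delta4\le d\le\delta\}$, for some
constants $c_0$ and $B$. Then
\begin{equation}\label{cacc1}
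\iint_{|x-x_0|\le h,\ \delta/2\le d\le\delta}v^2\le C(B)V^2h\delta .
\end{equation}
Moreover, if $J_r$ and $J_\sigma$ are the pieces of length $h$ of the $r$-line and of the
$\sigma$-line which end at $(x_0,g(x_0)+\delta)$, then
\begin{equation}\label{cacc2}
\int_{J_r}\sigma^2dt+\int_{J_\sigma}r^2dt\le C(B)\rho^2h .
\end{equation}
\end{lem}
\pf Take $0\le\zeta\le1$, equal to $1$ on the region in \eqref{cacc1} and to $0$ on the
bottom and the lateral sides of $Q$, with $|\zeta_t|\le C/\delta$ and $|\zeta_x|\le C/h$.
Set
\[
I=\frac1{h\delta}\iint_Q\Big(\frac{\zeta|v|}V\Big)^{p+1},\qquad
J=\frac1{\rho^2h\delta}\iint_Q\zeta^pu_x^2,\qquad
E=\frac1{\rho^2h}\int_{\{d=\delta\}}\zeta^{p+1}(v+g'u_x)^2dx .
\]
Integrate the identity
\begin{equation}\label{en}
\tfrac12\partial_t(v^2+u_x^2)-\partial_x(vu_x)+|v|^{p+1}=0
\end{equation}
against $\zeta^{p+1}$. The flux through a graph of slope $\omega\in[-1,1]$ is
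$\frac12(v^2+u_x^2)+\omega vu_x\ge\frac12(v+\omega u_x)^2$. By \eqref{rel} and $V\le\rho$,
we get
\begin{equation}\label{EI}
E+I\le\frac C{\rho^2h}\iint_Q\zeta^p\Big(\frac{v^2+u_x^2}\delta+\frac{|vu_x|}h\Big)
\le C\big(J+I^{\frac2{p+1}}\big).
\end{equation}
Next, multiply \eqref{damped} by $Z\zeta^p$, where $Z=u-c_0$. This gives
\[
\iint_Q\zeta^pu_x^2=\iint_Q\big(\zeta^pv^2+Zv\,\partial_t\zeta^p-Zu_x\partial_x\zeta^p
-\zeta^pZf(v)\big)-\int_{\{d=\delta\}}\zeta^pZ(v+g'u_x)dx .
\]
By \eqref{rel} and H\"older's inequality,
$J\le C(B)(1+I^{\frac p{p+1}}+J^{\frac12}+E^{\frac12})$. Together with \eqref{EI}, this
yields $E+I+J\le C(B)$, and \eqref{cacc1} follows.

To get \eqref{cacc2}, integrate \eqref{en} against $\zeta^{p+1}$ on the part of $Q$ below
the characteristic. All boundary fluxes are nonnegative, and the terms containing
derivatives of $\zeta$ have just been bounded. On $J_r$ and $J_\sigma$ we have $\zeta=1$,
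and the flux equals $2\sigma^2$ and $2r^2$ respectively.\qed

The next lemma is our substitute for a comparison principle for $u$ itself.

\begin{lem}[Approximate comparison]\label{comp}
Let $u$ and $\bar u$ solve \eqref{damped} in
$Q=\{|x-x_0|\le H,\ \delta_1\le d\le\delta_2\}$. If $Z=u-\bar u$ is nonpositive on the
bottom and the lateral sides of $Q$, then
\[
\sup_{Q\cap\{d=\delta_2\}}Z_+^2\le\iint_QZ_t^2 .
\]
\end{lem}
\pf Let $a=\frac12(Z_x+Z_t)$ and $b=\frac12(Z_x-Z_t)$. Since $f$ is increasing,
\eqref{sys} gives the Kato inequality
\[
\partial_-|a|+\partial_+|b|=-\tfrac12\big(f(u_t)-f(\bar u_t)\big)({\rm sgn}\,a-{\rm sgn}\,b)\le0
\quad\mbox{a.e.}
\]
As $\partial_-Z=-2b$ and $\partial_+Z=2a$, it follows that
\[
\partial_-(Z_+|a|)+\partial_+(Z_+|b|)\le 1_{\{Z>0\}}\,(2a|b|-2b|a|)\le(a-b)^2=Z_t^2 .
\]
Integrate over $Q$. The only boundary term comes from the top, and equals
\[
\int Z_+\big((1+g')|a|+(1-g')|b|\big)dx\ \ge\ \frac12\int\Big|\frac d{dx}Z_+^2(x,g(x)+\delta_2)\Big|dx .
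\]
Since $Z_+$ vanishes at both ends, the last quantity is at least the supremum of $Z_+^2$
on the top.\qed

\subsection{Persistence of the oscillations}

\begin{prop}[$u$ stays close to its datum]\label{close}
There are $B,\delta_*>0$ such that
\begin{equation}\label{boot}
|u(x,t)-W_n(x)|\le B\,A(d(x,t))
\end{equation}
whenever $d(x,t)\le\delta_*$. Consequently, \eqref{cacc2} holds for all $x_0$ and all
$\delta\le\delta_*$.
\end{prop}
\pf Fix $C_1>0$ such that $C_1-|X|+\frac{X^2}2-C_W|X|^\alpha\ge1+\frac{X^2}4$ for all
$X\in\R$, and let $B=2(C_1+2)$. By \eqref{crude}, $u$ is Lipschitz, so that \eqref{boot}
holds for small $d$, depending on $n$. By continuity, it suffices to prove the following:
if \eqref{boot} holds for $d\le\delta$, where $\delta\le\delta_*$, then it holds with $B/2$
at depth $\delta$.

Fix $x_0$, use the scales of $\delta$, and let $X=(x-x_0)/h$. The function
\[
\bar u=W_n(x_0)+C_1A+V(t-g(x_0))+\tfrac12V^p(x-x_0)^2
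\]
is an exact solution of \eqref{damped}. In $\{d\ge0\}$, we have
$V(t-g(x_0))\ge-Vh|X|\ge-A|X|$. Hence, by \eqref{rel} and Lemma \ref{lemW},
\[
\bar u-W_n(x)\ge A\big(1+\tfrac14X^2\big).
\]
Define $\eta$ by $B\eta^{1-\mu}=1$, and let $Q=\{|X|\le2\sqrt B,\ \eta\delta\le d\le\delta\}$.
By \eqref{boot}, $u\le\bar u$ on the bottom and the lateral sides of $Q$.

By \eqref{boot} again, Lemma \ref{cacc} applies, with the constant $B+2C_W$, at every
center and every depth $\delta'\le\delta$. We can cover $Q$ by $C(B)$ regions as in
\eqref{cacc1}, with $\delta'\in[\eta\delta,\delta]$. Therefore
\[
\iint_Q(u_t-\bar u_t)^2\le C(B)V^2h\delta=C(B)A^2/K .
\]
Lemma \ref{comp} then gives
\[
u(x_0,g(x_0)+\delta)-W_n(x_0)\le\big(C_1+1+C(B)K^{-1/2}\big)A\le\tfrac12BA,
\]
provided $\delta_*$ is small. The same argument applies to $-u$.\qed

\subsection{Damping along every characteristic}

We first need a pointwise bound. What matters is that it exceeds $\rho$ by a factor much
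smaller than $K$.

\begin{lem}[Pointwise bound]\label{sup}
Let $M_*(\delta)=\rho K^{\frac1{p+1}}$. At depth $\delta\le\delta_*$, we have
$|r|+|\sigma|\le CM_*(\delta)$.
\end{lem}
\pf Let $m=\max(|r|,|\sigma|)$ and $\Lambda=\sup_{0<d\le\delta_*}m/M_*(d)$. Since $M_*$ is
a negative power of $\delta$, \eqref{crude} shows that $\Lambda$ is finite, and that it is
also the supremum over $\delta_1\le d\le\delta_*$ for some $\delta_1=\delta_1(n,g)>0$. We
assume that $\Lambda$ is large and look for a contradiction.

Take a point $P$ of depth $\delta\le\delta_*$. Set
\[
M_0=\Lambda M_*(\delta),\qquad \ell=C_2\big(\rho^2hM_0^{-2}+M_0^{1-p}\big),
\]
where $C_2$ is a large constant, fixed below independently of $\Lambda$. By \eqref{rel},
\[
M_0\big(\rho^2hM_0^{-2}\big)^{1+\beta}=\Lambda^{-1-2\beta}\delta,\qquad
M_0\big(M_0^{1-p}\big)^{1+\beta}=M_0^{1-p}\le\Lambda^{1-p}h .
\]
So, for large $\Lambda$,
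\begin{equation}\label{ell}
\ell\le h\qquad\mbox{and}\qquad M_0\,\ell/\delta\le C\Lambda^{-1}\ell^{-\beta}.
\end{equation}

On the piece of $r$-line of length $\ell$ ending at $P$, the depth is at least
$\delta-2\ell$. Thus $m\le M:=M_0(1+C\ell/\delta)$ there. The function $y=M-r\ge0$
satisfies $y'=\frac12f(M-\sigma-y)$. Hence
\[
y'\ge-\tfrac12y^p\ \mbox{ everywhere},\qquad
y'\ge\tfrac12(M/4)^p\ \mbox{ where }\sigma\le M/2\mbox{ and }y\le M/4 .
\]
By \eqref{cacc2}, if $C_2$ is large, $\sigma\le M/2$ on at least half of the piece. If we
had $y<M/8$ on the whole piece, then $y$ would increase by at least
$\frac\ell4\big((M/4)^p-(M/8)^p\big)$, which exceeds $M/8$ for large $C_2$. So $y\ge M/8$
somewhere. Integrating $y'\ge-\frac12y^p$ from there, and using $M^{1-p}\le\ell$, we get
$y(P)\ge c\ell^{-\beta}$.

The same argument applies to $-r$ and $\pm\sigma$. By \eqref{ell}, for large $\Lambda$,
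\[
m(P)\le M_0+CM_0\ell/\delta-c\ell^{-\beta}\le\Lambda M_*(\delta)\,(1-\ell/\delta).
\]
As $\ell/\delta$ is bounded below on $[\delta_1,\delta_*]$, this contradicts the
definition of $\Lambda$.\qed

Define $\delta_n$ by $h(\delta_n)=2^{-n}$, for $n$ so large that $2\delta_n\le\delta_*$.

\begin{prop}[Strong damping]\label{damp}
If $\delta_*$ is small enough and $\delta_n\le\delta\le\delta_*$, then on every piece of
characteristic of length $\delta/4$ ending at depth $\delta$,
\[
\int f'(v)\,dt\ge cK^{\frac p{p+1}} .
\]
\end{prop}
\pf Consider for instance an $r$-line. On our piece, the depth lies in
$[\delta/2,\delta]$. By \eqref{boot} and Lemma \ref{lemW}, $|u-W(x)|\le(B+C_W)A$ there.
Fix $L$ with $c_WL^\alpha\ge B+C_W+1$. We may assume $K\ge8L$.

Take a subpiece of length $Lh$. By Lemma \ref{lemW}, the uniform distance from $u$ to the
affine functions on it is at least $A$. By \eqref{sys}, $u'=2v-2r$, and $r$ differs from
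its initial value by at most $\frac12\int|v|^p$. Hence
\[
A\le2\int|v|+Lh\int|v|^p .
\]
Now $|v|\le V+V^{1-p}|v|^p$, where $V^{1-p}=h^2/\delta\le h$ and $2LhV=2LA/K\le A/2$. It
follows that $\int|v|^p\ge c\rho$ on the subpiece.

There are at least $cK$ disjoint subpieces, and $|v|\le C\rho K^{\frac1{p+1}}$ by Lemma
\ref{sup}. Thus $\int|v|^{p-1}\ge cK^{1-\frac1{p+1}}$ on the whole piece.\qed

\subsection{Smoothing and conclusion}

\begin{prop}[Uniform bounds on all derivatives]\label{smooth}
Assume $f\in C^k$. There are $C_k$ and $\gamma_k$, depending only on $k$, $p$, $\nu$ and a
bound for $\|g\|_{L^\infty}$, such that for $n\ge n(k,g)$, the derivatives of $r$ and
$\sigma$ of order at most $k$ are bounded by $C_k(d+\delta_n)^{-\gamma_k}$ in
$\{g(x)\le t\le0\}$.
\end{prop}
\pf For $k=0$, use \eqref{crude} if $d\le\delta_n$, Lemma \ref{sup} if
$\delta_n\le d\le\delta_*$, and \eqref{mp} if $d\ge\delta_*$.

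Let $k\ge1$ and assume the result for $k-1$. By \eqref{sys}, the only derivatives of order
$k$ which cannot be expressed by lower order ones are $y=\partial_+^kr$ and
$\partial_-^k\sigma$. We treat $y$, the other case being symmetric. Since
$\partial_+^kv=y-\frac12\partial_+^{k-1}f(v)$, we have along $r$-lines
\begin{equation}\label{eqy}
y'=-\tfrac12f'(v)\,y+S,\qquad|S|\le C(d+\delta_n)^{-\gamma'},
\end{equation}
for some $\gamma'$ given by the induction hypothesis. Recall that $f'\ge0$. We distinguish
three regions.

\medskip
{\it The region $d\le2\delta_n$.} The tangent field to $\{d=0\}$ is
$\frac{1+g'}2\partial_+-\frac{1-g'}2\partial_-$. Apply it $k$ times to the relation
$r=W_n'/2$. This gives $|y|\le C(g)\delta_n^{-\gamma''}$ on $\{d=0\}$, with an exponent
$\gamma''\ge\gamma'$ independent of $g$. By \eqref{eqy}, a bound of the same form holds
for $d\le2\delta_n$. Take $\gamma_k=\max(\gamma''+1,\gamma_{k-1})$. For $n\ge n(k,g)$, we
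obtain $(d+\delta_n)^{\gamma_k}|y|\le1$ in this region.

\medskip
{\it The region $2\delta_n\le d\le\delta^{(k)}$}, where $\delta^{(k)}\le\delta_*$ is to be
chosen. Let $Y$ be the supremum of $(d+\delta_n)^{\gamma_k}|y|$ over $d\le\delta^{(k)}$.
It is finite by \eqref{eqy}. Let $P$ have depth $\delta\in[2\delta_n,\delta^{(k)}]$.
Integrate \eqref{eqy} on the piece of length $\delta/4$ ending at $P$. By Proposition
\ref{damp},
\[
(\delta+\delta_n)^{\gamma_k}|y(P)|\le2^{\gamma_k}\exp\big(-cK(\delta)^{\frac p{p+1}}\big)Y+C .
\]
Choose $\delta^{(k)}$ so that the coefficient of $Y$ is at most $\frac12$. Then
$Y\le\max(1,\frac12Y+C)$, so $Y\le C$.

\medskip
{\it The region $d\ge\delta^{(k)}$.} Integrate \eqref{eqy} from depth $\delta^{(k)}$, over
a length which is at most $\|g\|_{L^\infty}$.\qed

\noindent{\it Proof of Theorem \ref{th1}}: Let $g_j$ be $(1-\frac1j)$ times a mollification
of $-T$ at scale $\frac1j$, for $j\ge2$. Then $g_j\to-T$ uniformly. Choose $n_j\to\infty$
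such that $n_j\ge n(k,g_j)$ for all $k\le j$ with $f\in C^k$. By Propositions \ref{close}
and \ref{smooth} and Ascoli's theorem, a subsequence of $u^{n_j,g_j}$ converges in
$C^2_{\rm loc}(\{-T(x)<t\le0\})$ to a bounded solution of \eqref{damped}.

Changing $t$ into $-t$, we obtain a solution $u$ of \eqref{odd} in $\{0\le t<T(x)\}$. It
satisfies (i), and
\[
|u(x,t)-W(x)|\le B(T(x)-t)^{1-\mu}\quad\mbox{for }T(x)-t<\delta_* .
\]
In particular, $u$ extends continuously to the graph of $T$.

Let $\delta=T(x_0)-t$ be small, and fix $L$ with $c_WL^\alpha\ge2B+1$. The interval
$[x_0,x_0+Lh]$ lies in $\{|x-x_0|<\delta\}$, and $|u(\cdot,t)-W|\le2BA$ on it. By Lemma
\ref{lemW}, $u(\cdot,t)$ oscillates by at least $A$ there. So $|u_x|\ge A/(Lh)=\delta^{-\nu}/L$
somewhere, which is \eqref{rate}.

By uniqueness in cones, $\DD$ contains $\{0\le t<T(x)\}$. By \eqref{rate}, it contains no
point $(x_0,T(x_0))$. This proves (ii).\qed

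\section{Regularity of the blow-up curve for equation \eqref{even}}\label{s3}

We prove Theorem \ref{th2}. In this section, $r=\frac12(u_t+u_x)$, $s=\frac12(u_t-u_x)$,
$v=r+s$ and $F=F(v)=\frac12|v|^p$. We also introduce the transversal derivatives
$w=\partial_+r$ and $z=\partial_-s$. They are continuous, and along characteristics
\begin{equation}\label{rs}
\partial_-r=\partial_+s=F,\qquad\partial_-w=F'(v)(w+F),\qquad\partial_+z=F'(v)(z+F).
\end{equation}
We will use the following criterion:
\begin{equation}\label{crit}
\mbox{if }P\in\Gamma,\mbox{ then }|r|+|s|\mbox{ is unbounded in }\CC_P .
\end{equation}
Indeed, suppose it is bounded. By Gronwall's lemma, small translates of the data give
bounded solutions in $\overline{\CC_P}$, which are classical by \eqref{rs}. So $u$ exists
in a closed trapezoid having $P$ in the middle of its top side. Local existence then gives
$P\in\DD$.

We work in the intersection of $\DD$ with a large backward cone. There, $t\le M$, and
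$|r|,|s|,|w|,|z|\le M$ at $t=0$, for some $M$. By \eqref{rs}, $r,s\ge-M$. We proceed in
three steps.

\bigskip\noindent{\bf Step 1: Positivity near the blow-up curve}

\begin{lem}\label{pos}
Each $P\in\Gamma$ has a neighborhood in whose intersection with $\DD$ the functions $r$,
$s$, $w$ and $z$ are positive.
\end{lem}
\pf Let $\varrho=r+M+1\ge1$. On an $r$-line, $\varrho'=F$. Set $I=\int_0^tF'(v)$, so that
$I\ge-C$. Where $v\le4M+2$, the quantities $F$ and $F'$ are bounded. Where $v\ge4M+2$, we
have $\varrho\le\frac32v$ and
\[
F'-\frac{pF}\varrho=\frac{p\,(M+1-s)\,\varrho'}{v\varrho}\le C\frac{\varrho'}{\varrho^2}.
\]
Hence $e^I\le C\varrho^p$. If $s$ is bounded above, the same identity also gives
$e^I\ge c\varrho^p$. By \eqref{rs},
\begin{equation}\label{wI}
we^{-I}=w(0)+\int_0^tF'(v)\,\varrho'\,e^{-I}.
\end{equation}
The integrand is bounded below by $-C$ everywhere, and by $c\varrho'/\varrho$ where
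$\varrho\ge6M+3$. So $we^{-I}\ge c\log\varrho-C$. By symmetry, there is $R_0>0$ such that
\[
r\ge R_0\ \Rightarrow\ w>0,\qquad s\ge R_0\ \Rightarrow\ z>0 .
\]
The conditions $r\ge R_0$ and $s\ge R_0$ thus propagate forward along both families of
characteristics. It suffices to show that each of them holds at some point of $\CC_P$.

Suppose for instance that $s<R_0$ in $\CC_P$. Then $|F'|\le C\varrho^{p-1}$ there, and
\eqref{wI} gives
\[
\partial_+\varrho=w\le C\varrho^p(1+\log\varrho)\le C(1+\partial_+s)(1+\log\varrho).
\]
Divide by $1+\log\varrho$ and integrate along the lines of $\partial_+$ from $t=0$. Since
$s$ is bounded, $\varrho$ is bounded in $\CC_P$. This contradicts \eqref{crit}.\qed

\noindent{\bf Step 2: The blow-up curve is spacelike}

\medskip
Near $\Gamma$, we may now define the positive functions
\[
\Lambda_1=\frac wF=\frac{\partial_+r}{\partial_-r},\qquad
\Lambda_2=\frac Fz=\frac{\partial_+s}{\partial_-s},\qquad\phi=\beta v^{1-p}.
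\]
From \eqref{rs}, we get the key identities
\begin{gather}
\partial_-\Lambda_1=\frac{F'}{\Lambda_2}(\Lambda_2-\Lambda_1),\qquad
\partial_+\Lambda_2=F'\Lambda_2\,(\Lambda_1-\Lambda_2),\label{slopes}\\
\partial_+\phi=-\tfrac12(1+\Lambda_1),\qquad\partial_-\phi=-\tfrac12(1+\Lambda_2^{-1}).\label{phi}
\end{gather}

We claim that $\Gamma$ contains no segment of slope $\pm1$. Otherwise, let $P$ be the
lowest point of a maximal such segment. Then $\overline{\CC_P}\setminus\{P\}\subset\DD$.
Integrating \eqref{phi} along parallel segments just below $\Gamma$, we see that
$\phi\ge c>0$ at the points just below $P$. Since $\phi$ decreases along characteristics,
$\phi\ge c$ in $\CC_P$ near $P$. So $v$ is bounded there, and so are $r,s\in(0,v)$. This
contradicts \eqref{crit}.

Thus $\overline{\CC_P}\setminus\{P\}\subset\DD$ for all $P\in\Gamma$. By \eqref{crit}, $v$
is unbounded near every point of $\Gamma$.

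Fix $P\in\Gamma$. Take a horizontal section of $\overline{\CC_P}$ close to $P$, and enlarge
it slightly to a compact segment of $\DD$. This segment is the base of a small
characteristic triangle $\Delta$, which contains $P$ in its interior. System
\eqref{slopes} obeys a maximum principle: an interval containing the values of $\Lambda_1$
and $\Lambda_2$ on the base contains their values in $\Delta\cap\DD$. So both functions
are bounded above and away from zero there.

By \eqref{phi}, $\frac12\le-\phi_t\le C$ and $|\phi_x|\le\delta_0|\phi_t|$ for some
$\delta_0\in(0,1)$. Therefore $\phi$ extends continuously to $\Gamma$ near $P$, where it
must vanish. It follows that, near $P$, $T$ is $\delta_0$-Lipschitz and $\phi$ is
comparable to $T(x)-t$. The two coefficients in \eqref{slopes} are then comparable to
$(T(x)-t)^{-1}$.

\bigskip\noindent{\bf Step 3: Decay of the oscillation and conclusion}

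\medskip
We use a Doeblin type argument. Fix $L\in(1,2]$ with $L\delta_0<1$. For $(x_1,T(x_1))$ near
$P$ and small $\lambda>0$, let
\[
S_\lambda=\{t=T(x_1)-\lambda,\ |x-x_1|\le L\lambda\}.
\]
Let $[m_\lambda,m_\lambda+\omega_\lambda]$ be the smallest interval containing the values
of $\Lambda_1$ and $\Lambda_2$ on $S_\lambda$. We claim that, uniformly in $x_1$ and
$\lambda$,
\begin{equation}\label{osc}
\omega_{\lambda/8}\le(1-c)\,\omega_\lambda .
\end{equation}

The segment $S_{\lambda/8}$ lies in the characteristic triangle of base $S_\lambda$. In
the part of its past lying above $S_\lambda$, the coefficients of \eqref{slopes} are
comparable to $1/\lambda$. Let $S'=S_\lambda\cap\{|x-x_1|\le\lambda/4\}$. If
$\Lambda_1\ge m_\lambda+\omega_\lambda/2$ on at least half of $S'$, set
$y_i=\Lambda_i-m_\lambda$. Otherwise, set $y_i=m_\lambda+\omega_\lambda-\Lambda_i$. In
both cases, $y_i\ge0$ and
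\[
\lambda\,\partial_-y_1\ge cy_2-Cy_1,\qquad\lambda\,\partial_+y_2\ge cy_1-Cy_2 .
\]
The first inequality gives $y_1\ge c\,\omega_\lambda$ on the $r$-lines issued from a subset
of $S'$ of measure at least $\lambda/4$. Consider a point with $|x-x_1|\le3\lambda/8$ and
$\lambda/8\le T(x_1)-t\le\lambda/4$, in the past of $S_{\lambda/8}$. The line of
$\partial_+$ ending there crosses all these $r$-lines, so $y_2\ge c\,\omega_\lambda$ at
such a point. Using the first inequality once more, over a length $\lambda/8$, we get
$y_1,y_2\ge c\,\omega_\lambda$ on $S_{\lambda/8}$. This proves \eqref{osc}.

Hence $\omega_\lambda\le C\lambda^\alpha$ for some $\alpha\in(0,\min(1,\beta))$. By the
maximum principle, $\Lambda_1$ and $\Lambda_2$ have a common limit $\Lambda(x_1)>0$ at
$(x_1,T(x_1))$, and
\[
|\Lambda_i(x,t)-\Lambda(x_1)|\le C\big(|x-x_1|+|t-T(x_1)|\big)^\alpha .
\]
In particular $\Lambda$ is $\alpha$-H\"older. By \eqref{phi}, the slopes of the curves
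$\{\phi=\eta\}$ converge uniformly as $\eta\to0$. Thus $T\in C^{1,\alpha}$ near $P$, with
\[
T'=\frac{1-\Lambda}{1+\Lambda},\qquad
-\phi_t=\frac1{1-T'(x)^2}+O\big((T(x)-t)^\alpha\big).
\]
Integrating in $t$ gives \eqref{profile} for $u_t$. Finally,
$\partial_tu_x=v_x=\frac{\phi_x}{\phi_t}v_t=\big(-T'(x)+O((T(x)-t)^\alpha)\big)v_t$, and
$v_t$ is comparable to $(T(x)-t)^{-\beta-1}$. One more integration gives \eqref{profile}
for $u_x$. Theorem \ref{th2} follows by compactness.\qed

\section{Construction in higher dimensions}\label{s4}

We prove Theorem \ref{th3}. Here the large damping is produced by the defocusing term
rather than by oscillations, and a fixed point argument is enough. We reverse time, set
$g=-T$ and $\square=\partial_t^2-\Delta$, and look for a solution of
\[
\square u+|u_t|^{p-1}u_t+|u|^{q-1}u=0\quad\mbox{in }\{g(x)<t\le0\}
\]
of the form $u=(\gamma/\phi)^\gamma$, with $\phi>0$ and $\phi_t>0$. Let
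$m=(\gamma+1)(p-1)$, so that $m>1$. Since $\gamma q=(\gamma+1)p$, the equation becomes
\begin{equation}\label{eqphi}
\square\phi-(\gamma+1)\frac{\phi_t^2-|\nabla\phi|^2}\phi+\Big(\frac\gamma\phi\Big)^m(\phi_t^p-1)=0 .
\end{equation}
Constants in this section do not depend on $g$.

\bigskip\noindent{\bf Step 1: A regularized depth}

\medskip
For $D>0$, let $\epsilon(D)=D^{\frac{m-1}2}$ and $H(D)=D\epsilon(D)$. Let $g_H$ be a
standard mollification of $g$ at scale $H$, and
\[
\tau(x,D)=D+g_{H(D)}(x).
\]
As $g$ is $1$-Lipschitz, $\nabla_x\tau$ and $(\partial_D\tau-1)/\epsilon$ are bounded,
together with all their iterated derivatives by $D\partial_D$ and $H\partial_{x_i}$. So,
for small $\delta$, the relation $t=\tau(x,D)$ defines a smooth function $D(x,t)$ on
\[
\Omega_\delta=\{g(x)<t\le\tau(x,\delta)\}.
\]
Its level sets are $1$-Lipschitz graphs, and $t-g(x)=D(1+O(\epsilon))$. From now on
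$\epsilon$ and $H$ are evaluated at $D(x,t)$, unless an argument is shown. Introduce the
vector fields $Z_0=D\partial_t$ and $Z_i=H\partial_{x_i}$, $1\le i\le N$. By the chain
rule,
\begin{equation}\label{symb}
(D_t-1)/\epsilon,\quad\nabla D,\quad H\partial_{x,t}^2D\quad
\mbox{are bounded, with all their $Z$-derivatives.}
\end{equation}

A box is a set $Q=\{|x-x_0|\le H(\delta'),\ \delta'/2\le D\le\delta'\}$ with
$\delta'\le\delta$. For functions on $\Omega_\delta$, we set
\[
\|G\|_k=\sup_Q\sum_{|I|\le k}\Big(\frac1{|Q|}\iint_Q|Z^IG|^2\Big)^{1/2}.
\]
In the variables $\big((x-x_0)/H(\delta'),D/\delta'\big)$, each box is a fixed cylinder,
and the sum is uniformly equivalent to its $H^k$ norm. So the usual Sobolev, product and
composition estimates hold for $k>\frac{N+1}2$.

Let $e=a\epsilon^2D=aD^m$, where $a=1/(p\gamma^m)$, and define
\[
\mathcal L\vartheta=\vartheta_t+e\,\square\vartheta .
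\]

\begin{lem}[Linear estimate]\label{lin}
For each $k\ge0$ there are $\delta_k,C_k>0$ such that, for $\delta\le\delta_k$,
$\mathcal L$ has a linear right inverse $\mathcal S$ on $\Omega_\delta$ with
$\|D^{-1}\mathcal SG\|_{k+1}\le C_k\|G\|_k$. This inverse does not depend on $k$, and it
commutes with the restriction to a smaller $\Omega_\delta$.
\end{lem}
\pf See Appendix \ref{applin}.\qed

\noindent{\bf Step 2: The fixed point}

\medskip
Write $\phi=D+\vartheta$ with $\vartheta=D\psi$. Multiplied by $e$, equation \eqref{eqphi}
reads $\mathcal L\vartheta=\mathcal N(\psi)$, where
\[
\mathcal N(\psi)=-e\,\square D+(\gamma+1)a\,\frac{(\epsilon\phi_t)^2-|\epsilon\nabla\phi|^2}{1+\psi}
+\vartheta_t-\frac{(D_t+\vartheta_t)^p-1}{p(1+\psi)^m}.
\]
Note that
\begin{equation}\label{dict}
\vartheta_t=D_t\psi+Z_0\psi,\qquad
\epsilon\,\partial_{x_i}\vartheta=\epsilon\,\psi\,\partial_{x_i}D+Z_i\psi .
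\end{equation}
Hence $\mathcal N(\psi)+e\,\square D$ is a fixed smooth function, near the origin, of
$(\epsilon,\epsilon\nabla D,D_t-1)$ and of $(\psi,Z\psi)$. When the first group of
variables is zero, it vanishes to second order in the second group. By \eqref{symb}, the
first group and $e\,\square D$ have norm $O(\epsilon(\delta))$.

Let $k\ge k_0:=N+2$. On a small ball $\|\psi\|_{k+1}\le\eta$, we obtain
\[
\|\mathcal N(\psi)\|_k\le C_k(\epsilon(\delta)+\eta^2),\qquad
\|\mathcal N(\psi)-\mathcal N(\tilde\psi)\|_k\le C_k(\epsilon(\delta)+\eta)\|\psi-\tilde\psi\|_{k+1}.
\]
So there are $\eta_k,\delta_k'>0$ such that, for $\delta\le\delta_k'$, the map
$\psi\mapsto D^{-1}\mathcal S\mathcal N(\psi)$ is a contraction of the ball of radius
$\eta_k$. Its fixed point satisfies $\|\psi\|_{k+1}\le C_k\epsilon(\delta)$.

Taking $k=k_0$ and $\bar\delta=\delta'_{k_0}$, we get a $C^2$ solution $\phi$ of
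\eqref{eqphi} in $\Omega_{\bar\delta}$, with $\phi/D$ and $\phi_t$ close to $1$. By
uniqueness of the fixed point, its restriction to a small $\Omega_\delta$ is the solution
constructed there for any given $k$. This has two consequences. First,
$\phi=D(1+O(\epsilon))$. Second, for every $k$, $\phi$ is $H^{k+1}_{\rm loc}$ in some
$\Omega_\delta$. The backward light cone of a point of $\Omega_{\bar\delta}$ meets
$\{D\ge\delta/2\}$ in a compact subset of $\Omega_{\bar\delta}$. By persistence of
regularity, $\phi$ is $C^\infty$ in $\Omega_{\bar\delta}$.

Let $\tau_0=\bar\delta/2$. If $0<T\le\tau_0$, then $\{g(x)<t\le0\}$ lies in the interior of
$\Omega_{\bar\delta}$. The function $u(x,t)=(\gamma/\phi(x,-t))^\gamma$ is a smooth
solution of \eqref{multi} in $\{0\le t<T(x)\}$, with the stated behavior. It tends to
infinity at every point of the graph of $T$, which is therefore its blow-up graph.\qed

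\appendix

\section{Roughness of the Weierstrass function}\label{appW}

We prove Lemma \ref{lemW}. The H\"older bound follows by splitting the sum at
$2^j|x-y|=1$, and the bound on $W-W_n$ is immediate.

For the lower bound, take a Schwartz function $\psi$ whose Fourier transform is supported
in $(\frac12,2)$ and equals $1$ at $1$. It is orthogonal to affine functions. For
$j\ge0$, let $G(y)=2^{j\alpha}(W-\ell)(x+2^{-j}y)$. Only the $j$-th term of $W$
contributes to $\int G\psi$, so that $|\int G\psi|=\frac12$.

Suppose that $|G|\le\eta\le1$ on $[-R,R]$, with $R\ge1$. As $G$ is the sum of an affine
function and a function of H\"older seminorm at most $C_W$, we have $|G(y)|\le C(1+|y|)$
on $\R$. Therefore
\[
\tfrac12\le\eta\|\psi\|_{L^1}+C\int_{|y|>R}(1+|y|)|\psi(y)|dy .
\]
This is false for some fixed large $R$ and small $\eta$. Given $J$, take for $x$ its
center, and for $j$ the least integer with $2R\,2^{-j}\le|J|$. We get
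$\sup_J|W-\ell|\ge\eta2^{-j\alpha}\ge\eta(4R)^{-\alpha}|J|^\alpha$.\qed

\section{The linear estimate}\label{applin}

We prove Lemma \ref{lin}. Assume first that $G$ vanishes for small $D$. Let $\vartheta$ be
the solution of $\mathcal L\vartheta=G$ which vanishes for small $D$, and
$\psi=\vartheta/D$. Away from $D=0$, this is a wave equation whose coefficients are
bounded with all their derivatives, on a bounded time interval. So $\|\psi\|_{k+1}$ is
finite if $\|G\|_k$ is. We write $|\partial\vartheta|^2=\vartheta_t^2+|\nabla\vartheta|^2$.

\medskip\noindent{\bf The case $k=0$.}
Fix a box, with parameters $x_0$ and $\delta'$. Let $R=LH(\delta')$, where $L$ is a large
constant, $\chi=e^{-|x-x_0|/R}$ (the exponential function), and $w=\chi/D$. Integrate
$\mathcal L\vartheta=G$ against $w(\vartheta+2e\vartheta_t)$ over $\Omega_{\delta'}$. The
top is a graph with gradient $\omega$, $|\omega|\le1$. With
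$n=\vartheta_t+\omega\cdot\nabla\vartheta$, the flux through it is
\[
w\Big(\tfrac12\vartheta^2+e\vartheta n+e^2\big(|\partial\vartheta|^2+2\vartheta_t\,\omega\cdot\nabla\vartheta\big)\Big)
\ge w\big(\tfrac12\vartheta^2+e\vartheta n+e^2n^2\big)\ge0 .
\]
Since $-w_t\ge w/(2D)$, we obtain
\[
\iint w\Big(\frac{\vartheta^2}{4D}+e|\partial\vartheta|^2\Big)\le
C\iint w\Big(\frac1D+\frac1R\Big)\big(e|\vartheta||\partial\vartheta|+e^2|\partial\vartheta|^2\big)
+\iint w|G|\big(|\vartheta|+2e|\vartheta_t|\big).
\]
Now $e\le C\sqrt{eD}\le CH$, and $H(\frac1D+\frac1R)\le\epsilon(\delta)+\frac1L$. So the
first term on the right is absorbed if $\delta$ is small and $L$ is large. By Young's
inequality,
\begin{equation}\label{b1}
\iint\chi\big(\psi^2+\epsilon^2|\partial\vartheta|^2\big)\le C\iint\chi G^2 .
\end{equation}
Next, integrate the equation against $\chi\vartheta_t$. The flux through the top is again
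nonnegative. Since $|\partial_t(\chi e)|\le C\chi\epsilon^2$ and
$|\nabla(\chi e)|\le C\chi\epsilon$, we get
\begin{equation}\label{b2}
\iint\chi\vartheta_t^2\le C\iint\chi\big(G^2+\epsilon^2|\partial\vartheta|^2\big)\le C\iint\chi G^2 .
\end{equation}
Summing over dyadic values of $D$, we have $\iint\chi G^2\le C\delta'R^N\|G\|_0^2$. With
\eqref{dict}, this gives $\|\psi\|_1\le C\|G\|_0$.

\medskip\noindent{\bf The case $k\ge1$.}
Let $\partial^I$ consist of $j$ time derivatives and $k-j$ space derivatives. Set
$P=D^jH^{k-j}$ and $\vartheta_I=P\partial^I\vartheta$. Differentiating
$\square\vartheta+\vartheta_t/e=G/e$, we find
\[
\mathcal L\vartheta_I=Pe\,\partial^I(G/e)-Pe\,[\partial^I,e^{-1}]\vartheta_t
+(P_t+e\,\square P)\partial^I\vartheta+2e(P_t\partial_t-\nabla P\cdot\nabla)\partial^I\vartheta .
\]
By \eqref{symb}, $|P_t|+|\nabla P|+e|\square P|\le CP/D$. So the $\|\cdot\|_0$ norm of the
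first term is at most $C\|G\|_k$, that of the next two is at most $C\|\psi\|_k$, and that
of the last one is at most $C\epsilon(\delta)\|\psi\|_{k+1}$. The case $k=0$, applied to
each $\vartheta_I$, yields
\[
\|\psi\|_{k+1}\le C\sum_I\|\vartheta_I/D\|_1+C\|\psi\|_k
\le C_k\big(\|G\|_k+\|\psi\|_k+\epsilon(\delta)\|\psi\|_{k+1}\big).
\]
For small $\delta$, the estimate follows by induction.

\medskip\noindent{\bf General $G$.}
Multiply $G$ by $\zeta(2^nD)$, where $\zeta$ is smooth, $\zeta=0$ on $[0,1]$ and $\zeta=1$
on $[2,\infty)$. The norms of these truncations are at most $C_k\|G\|_k$. By \eqref{b1}
and \eqref{b2}, applied to differences, the corresponding solutions converge in
$H^1_{\rm loc}$. Their limit defines $\mathcal SG$, which has the stated properties.\qed

\end{document}
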